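\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ind}{\mathbf 1}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\tK}{\tilde t_{(K)}}
\allowdisplaybreaks

\title{Limit laws and optimal tests for sufficient follow-up\\ in censored survival data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cure rate can be read from the Kaplan--Meier curve only when follow-up is sufficient. Xie, Escobar-Bach and Van Keilegom proposed a statistic for testing this hypothesis and proved its asymptotic normality under the null and several further conditions. In this article, we obtain its limit laws under both hypotheses, with no condition on the shape of the censoring distribution or on the tail of the susceptibles. We give necessary and sufficient conditions for root-$n$ normality, for studentized normality and for the existence of a nondegenerate limit, which may be a non-normal stable law. We then show that the associated bootstrap test can have limiting type~I error one, and that no consistent test holds its level under all censoring distributions. Under a mild restriction on the censoring, however, a simple new test has both errors tending to zero. Its rate of detection has the best possible exponent.
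\end{abstract}

\section{Introduction}

In many survival studies, part of the population is cured and will never fail. The size of this group is usually estimated by the final height of the Kaplan--Meier estimator (KME) of the survival function. The estimate is consistent when follow-up is sufficient, that is, when censoring times reach at least as far as the failure times of the susceptibles. See Maller and Zhou (1996) and Amico and Van Keilegom (2018) for background.

Most tests of this assumption take insufficient follow-up as the null hypothesis. The first were built from the largest observed and largest uncensored times (Maller and Zhou, 1992, 1994; Shen, 2000). Maller, Resnick and Shemehsavar (2024) calibrated one of them for censoring tails of a prescribed form. Yuen and Musta (2024) relaxed the notion of sufficiency and used monotone density estimation, with theory for censoring distributions that have a terminal atom. Yuen, Musta and Van Keilegom (2025) added categorical covariates.

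Xie, Escobar-Bach and Van Keilegom (2023), henceforth XEV, reversed the hypotheses. Their statistic $T_n$ compares the KME with the extreme value extrapolation of Escobar-Bach et al.\ (2022). Their main result, Theorem~2 of the preprint to which we refer throughout, is a root-$n$ normal limit for $T_n$ under the null. It requires a von Mises tail, two conditions on the censoring, and restrictions on the endpoints and the tuning parameter.

The main difficulty lies in the KME at the end of its range. Its weak convergence on the whole line (Gill, 1983; Ying, 1989) and that of its bootstrap (Dobler, 2016) rest on the finiteness of a variance integral. This integral already diverges under uniform censoring and insufficient follow-up. The closest work on the divergent case is Chen and Lo (1997), who approximated the KME by an average of independent variables and found necessary and sufficient conditions for its uniform rates of convergence. Those conditions concern orders of magnitude. We know of no description of the limit laws in this case.

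In this article, we first compare the KME with an inverse probability weighted average, with an error that is negligible whenever the variance integral diverges. This yields necessary and sufficient conditions for the limit laws of $T_n$, and contains the theorem of XEV. We then ask for what one would most like to have: a test that holds its level under every null with a von Mises tail and detects every alternative whose density stays positive at the end of follow-up. We prove that no such test exists. Under the conditions of XEV, and under much weaker ones, we construct a test with both properties and show that its detection exponent is optimal.

Section~2 defines the statistics and Section~3 states the results. Section~4 gives examples and Section~5 concludes. All proofs are in the Appendix.

\section{Testing procedure}

The survival time $T\in(0,\infty]$ has distribution function $F=pF_0$, where $F_0$ is proper and $0<p<1$. The censoring time $C$ is finite, independent of $T$, and has distribution function $F_c$. We observe $n$ independent copies of $Y=\min(T,C)$ and $\delta=\ind\{T\le C\}$. Let $\tau_0$ and $\tau$ be the right extremes of $F_0$ and $F_c$. The hypotheses are
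\[
H_0:\tau_0\le\tau\qquad\text{versus}\qquad H_1:\tau_0>\tau .
\]
We write $\bar F_0=1-F_0$, $S=1-F$, $q=1-p$, and $F(J)=\PP(T\in J)$ for a set $J$. Put
\[
g(t)=\PP(C\ge t),\qquad I=\{t\ge0:g(t)>0\},\qquad p_I=F(I).
\]
We assume $p_I>0$, so that failures can be observed. Under $H_0$ we have $p_I=p$ if $F$ has no atom at $\tau_0$.

Let $t_{(n)}$ be the largest observation and $\tK$ the largest uncensored one, or $0$ if there is none. Let $R(s)=\sum_i\ind\{Y_i\ge s\}$ and let $d(s)$ be the number of failures observed at $s$. The KME and Greenwood's variance function are
\[
\hat F_n(t)=1-\prod_{s\le t}\Big\{1-\frac{d(s)}{R(s)}\Big\},\qquad
\hat v_n(t)=\sum_{s\le t}\frac{n\,d(s)}{R(s)\{R(s)-d(s)\}},
\]
where $s$ runs over the observed failure times. We put $\hat p_n=\hat F_n(t_{(n)})$.

For a possibly data-dependent $\epsilon_n>0$, let $\hat x_1=t_{(n)}-\epsilon_n$, $\hat x_2=t_{(n)}-\epsilon_n/2$ and $\hat x_3=t_{(n)}$. The statistic of XEV can be written as
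\[
T_n=\Phi\{\hat F_n(\hat x_1),\hat F_n(\hat x_2),\hat p_n\},\qquad
\Phi(u_1,u_2,u_3)=\frac{(u_3-u_2)^2}{2u_2-u_1-u_3},
\]
with $T_n=0$ if the denominator vanishes. Their test rejects $H_0$ when $T_n$ exceeds the $(1-\alpha)$-quantile of the naive bootstrap replicates of $T_n^*-T_n$. In practice they truncate $T_n$ to $[0,1-\hat p_n]$, and they take $\epsilon_n$ to be $\epsilon^*=\frac98t_{(n)}-\frac14\tK$ when $t_{(n)}<2\tK$.

The test that we propose uses the person-time observed after the last failure,
\begin{equation}\label{W}
W_n=\sum_{i=1}^n(Y_i-\tK)_+,\qquad\text{and rejects $H_0$ if }W_n\le w_n .
\end{equation}
Thus $W_n$ is the final, incomplete spacing of the classical total time on test (Barlow and Campo, 1975). Like the statistics of Maller and Zhou it measures the plateau of the KME, but it counts every individual still at risk there. The threshold $w_n$ is discussed in Section~3.2.

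\section{Asymptotic theory}

For comparison, we list the assumptions of XEV. None is in force unless stated.
\begin{enumerate}
\item $F$ has no atom at $\tau_0$.
\item $\int_{[0,\tau_0]}dF_0/g<\infty$.
\item $\tau<\infty$, and $n\{1-F_c(\tau-x/\sqrt n)\}\to\infty$ for every $x>0$.
\end{enumerate}
They also use the von Mises condition: near $\tau_0$, the density $f_0=F_0'$ is positive and differentiable, and
\begin{equation}\label{vm}
f_0'(t)\bar F_0(t)/f_0(t)^2\to-1\qquad(t\uparrow\tau_0).
\end{equation}

\subsection{Limit laws}

Let $\xi_i=\delta_i/g(Y_i)$, which has mean $p_I$, and let $\bar\xi_n=n^{-1}\sum_i\xi_i$. Define
\[
V=\EE\xi_1^2=\int_I\frac{dF}{g},\qquad
U(x)=\EE\,\xi_1^2\ind\{\xi_1\le x\}=\int_{\{g\ge1/x\}}\frac{dF}{g},
\]
\[
\tilde F_n(t)=\frac1n\sum_{i=1}^n\xi_i\ind\{Y_i\le t\},\qquad
\omega_n=\frac1n\Big(\sum_{i=1}^n\xi_i^2\Big)^{1/2}.
\]
Assumption~2 says that $V<\infty$ and $p_I=p$. It is well known that the KME is $\tilde F_n$ with $g$ replaced by an estimate (Satten and Datta, 2001). The following theorem bounds the effect of that replacement on the random scale $\omega_n$.

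\begin{theorem}\label{t1}
For all $F$ and $F_c$ as in Section~2, $\sup_t|\hat F_n(t)-\tilde F_n(t)|=O_P(\omega_n)$. If $V=\infty$, then
\[
\sup_t|\hat F_n(t)-\tilde F_n(t)|=o_P(\omega_n)\qquad\text{and}\qquad
\frac{(1-\hat p_n)^2\,\hat v_n(t_{(n)})}{n\omega_n^2}\to1\ \text{ in probability.}
\]
\end{theorem}

Now let $\tau<\infty$ and $\epsilon>0$. Put $(x_1,x_2,x_3)=(\tau-\epsilon,\tau-\epsilon/2,\tau)$ and
\[
u=(F(x_1),F(x_2),p_I),\qquad A=u_2-u_1,\qquad B=u_3-u_2 .
\]
If $A\ne B$, then $\Phi$ has value $b_\epsilon=B^2/(A-B)$ at $u$, and its partial derivatives there are
\[
s_1=\frac{B^2}{(A-B)^2},\qquad s_2=\frac{-2AB}{(A-B)^2},\qquad s_3=\frac{B(2A-B)}{(A-B)^2}.
\]
We also need the centring $b_n=\Phi\{F(\hat x_1),F(\hat x_2),p_I\}$ and
\[
\sigma_\epsilon^2=\sum_{i,j=1}^3s_is_j(1-u_i)(1-u_j)\,v(x_{i\wedge j}),\qquad
v(t)=\int_{I\cap[0,t]}\frac{dF(s)}{S(s)S(s-)g(s)} .
\]
Let $\hat\sigma_n^2$ be the same expression with $u_j$, $x_j$ and $v$ replaced throughout by $\hat F_n(\hat x_j)$, $\hat x_j$ and $\hat v_n$. Finally, $\zeta_2$ denotes a standard normal variable. For $1<a<2$, $\zeta_a$ denotes a stable variable with mean zero and L\'evy measure $(2-a)x^{-1-a}dx$ on $(0,\infty)$.

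\begin{theorem}\label{t2}
Let $\tau<\infty$ and $\epsilon_n\to\epsilon>0$ in probability. Suppose that $F$ is continuous at $x_1$ and $x_2$ and that $A\ne B$. The following hold under both $H_0$ and $H_1$.
\begin{enumerate}
\item[(a)] If $V<\infty$, then $\sqrt n(T_n-b_n)\to N(0,\sigma_\epsilon^2)$ in distribution. If $V=\infty$ and $s_3\ne0$, this sequence is not tight.
\item[(b)] Let $s_3\neq0$. There are constants $c_n>0$ such that $(T_n-b_n)/c_n$ has a nondegenerate limit law if and only if $U$ is regularly varying at infinity with index $2-a$ for some $a\in(1,2]$. If in addition $V=\infty$, one may take any $c_n$ with $nc_n\to\infty$ and $nc_n^2\sim U(nc_n)$, and the limit is $s_3\zeta_a$.
\item[(c)] Let $s_3\ne0$. Then $\sqrt n(T_n-b_n)/\hat\sigma_n\to N(0,1)$ in distribution if and only if $U$ is slowly varying.
\item[(d)] Let $\epsilon_n=\epsilon$, let $F$ be differentiable at $x_1$ and $x_2$, and put $\kappa=s_1F'(x_1)+s_2F'(x_2)$. Then
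\begin{equation}\label{shift}
b_n-b_\epsilon=-\{\kappa+o_P(1)\}(\tau-t_{(n)}).
\end{equation}
Under Assumption~3, parts (a)--(c) hold with $b_\epsilon$ in place of $b_n$. If $s_3\kappa\ne0$, then $\sqrt n(T_n-b_\epsilon)$ has a centred normal limit if and only if $V<\infty$ and Assumption~3 holds.
\end{enumerate}
Parts (a)--(c) also hold for $\hat p_n-p_I$ in place of $T_n-b_n$, with $(s_1,s_2,s_3)$ and its estimate replaced by $(0,0,1)$. That version needs no hypothesis on $F$ or $\tau$.
\end{theorem}

Parts (a) and (d) contain the theorem of XEV, whose proof also uses $A\ne B$ and differentiability at $x_1$ and $x_2$. The null hypothesis, condition \eqref{vm}, the bound $\tau<2\tau_0$ and the restriction $2(\tau-\tau_0)<\epsilon<\tau$ are all removed. The two remaining conditions, $V<\infty$ and Assumption~3, are necessary for their conclusion when $s_3\kappa\ne0$. The last assertion determines exactly when the KME of the cure rate, studentized by Greenwood's formula, is asymptotically standard normal.

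\subsection{Level and power}

In this subsection $F$ is continuous. XEV observe that $b_\epsilon$ tends to zero at the lower end of their range for $\epsilon$. It is, however, nonzero throughout that range, and the bootstrap critical value does not account for it.

\begin{proposition}\label{p1}
Suppose that $\tau_0\le\tau<2\tau_0$ and that $F_0$ has a strictly decreasing density on $(0,\tau_0)$. Let $\epsilon_n$ be $\epsilon^*$ or a constant in $(2(\tau-\tau_0),\tau)$. Then the bootstrap test based on $T_n$, truncated or not, rejects the true hypothesis $H_0$ with probability tending to one.
\end{proposition}

An example that meets every condition of XEV is $C$ uniform on $[0,3/2]$ together with
\begin{equation}\label{ex}
\bar F_0(t)=\exp\{-2t/(1-t)\},\qquad0\le t<1 .
\end{equation}
Here $f_0'/f_0=-2t/(1-t)^2$, and the ratio in \eqref{vm} equals $-t$.

We therefore turn to the test \eqref{W}. Let $\mathcal N$ be the class of models $(F,F_c)$ that satisfy $H_0$ and \eqref{vm}, with finite or infinite endpoints and arbitrary censoring. For $m\ge0$, let $\mathcal N_m$ be the subclass on which
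\[
\liminf_{t\uparrow\tau_0}\,g(t)/\bar F_0(t)^m>0 .
\]
Some restriction on the alternatives is unavoidable, because moving mass from infinity to points beyond $\tau$ does not change the data. For $\lambda>0$, let $\mathcal A(\lambda)$ consist of the models in $H_1$ for which some $t_0<\tau$ satisfies
\[
F(t)-F(s)\ge\lambda(t-s)\quad(t_0\le s\le t\le\tau),\qquad\PP(\delta=1,Y>t_0)\ge\lambda .
\]
The union $\mathcal A=\bigcup_\lambda\mathcal A(\lambda)$ contains every alternative whose density is bounded away from zero just before $\tau$, whatever the censoring.

\begin{theorem}\label{t3}
\begin{enumerate}
\item[(a)] On $\mathcal A(\lambda)$, $\PP(W_n>w)\le e^{-\lambda w}+e^{-\lambda n}$ for all $n$ and all $w>0$.
\item[(b)] On $\mathcal N$, $W_n\to\infty$ in probability. On $\mathcal N_m$, $W_n/n^\gamma\to\infty$ in probability for every $\gamma<1/(1+m)$. If a model in $\mathcal N$ satisfies
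\begin{equation}\label{weak}
-\log g(t)\le\bar F_0(t)^{-\theta}\quad\text{near $\tau_0$, for some }\theta\in(0,1),
\end{equation}
then $W_n/\log n\to\infty$ in probability.
\item[(c)] A model in $\mathcal N$ belongs to $\mathcal N_1$ under Assumption~2, and to every $\mathcal N_m$ with $m>0$ under Assumption~3.
\end{enumerate}
\end{theorem}

With $w_n=\log n$, in any fixed unit of time, the test is thus consistent on $\mathcal A$, and its type~I error vanishes under \eqref{weak}. That condition holds on every $\mathcal N_m$. With a constant $w_n=w$, the type~I error vanishes on all of $\mathcal N$, and the lower limit of the power on $\mathcal A(\lambda)$ is at least $1-e^{-\lambda w}$. Part (a) also bounds, in finite samples and for any censoring, the probability of wrongly declaring follow-up sufficient.

Our last theorem gives the matching negative results. Fix $\alpha\in(0,1)$. We say that a sequence of tests $\phi_n$ has level $\alpha$ on a class if $\limsup_n\EE\phi_n\le\alpha$ at each of its members.

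\begin{theorem}\label{t4}
\begin{enumerate}
\item[(a)] Let $m\ge0$ and $\gamma>0$. Tests of level $\alpha$ on $\mathcal N_m$ whose power tends to one uniformly on $\mathcal A(n^{-\gamma})$ exist if and only if $\gamma<1/(1+m)$. For the members of $\mathcal N$ satisfying Assumption~2, the condition is $\gamma<1/2$. For those satisfying Assumptions~1--3, it is $\gamma<1$. In each case the test \eqref{W} succeeds, with $w_n$ a power of $n$.
\item[(b)] No tests of level $\alpha$ on $\mathcal N$ are consistent on $\mathcal A$, even if $F$ is known. More precisely, let $F_0$ satisfy \eqref{vm} and have a positive continuous density on $(0,\tau_0)$. Suppose that $\phi_n$ has level $\alpha$ for this $F$ and every $F_c$ with $\tau=\tau_0$. Then for every $\alpha'>\alpha$ there is an $F_c$ with $0<\tau<\tau_0$ under which $\limsup_n\EE\phi_n\le\alpha'$.
\end{enumerate}
\end{theorem}

\section{Examples}

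We first take $\tau<\infty$, a smooth $F$ with density $f$, a fixed $\epsilon$ with $A\neq B$ and $s_3\ne0$, and $g(\tau-x)\sim\ell x^\beta$ as $x\downarrow0$, where $\ell,\beta>0$. Then $\tau-t_{(n)}=O_P(n^{-1/\beta})$.

Suppose that $H_1$ holds with $f(\tau)>0$. Integration gives $V<\infty$ for $\beta<1$, $U(x)\sim\{f(\tau)/\ell\}\log x$ for $\beta=1$, and $U(x)\sim\mathrm{const}\cdot x^{1-1/\beta}$ for $\beta>1$. The shift \eqref{shift} is negligible in each case, so Theorem~\ref{t2} gives the following.
\begin{center}
\begin{tabular}{ccc}
\hline
Censoring & Normalization of $T_n-b_\epsilon$ & Limit law\\
\hline
$\beta<1$ & $n^{1/2}$ & $N(0,\sigma_\epsilon^2)$\\
$\beta=1$ & $(n/\log n)^{1/2}$ & $N\big(0,s_3^2f(\tau)/(2\ell)\big)$\\
$\beta>1$ & $n^{1/(1+\beta)}$ & stable with index $1+1/\beta$\\
\hline
\end{tabular}
\end{center}
For the corresponding orders of magnitude of the KME, see Chen and Lo (1997). The second row covers uniform censoring, which XEV use for all their simulated alternatives. Studentization gives a standard normal limit exactly when $\beta\le1$.

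Suppose instead that $\tau_0<\tau$ and $\beta>2$. Then $V<\infty$ but Assumption~3 fails. By \eqref{shift}, $n^{1/\beta}(T_n-b_\epsilon)$ converges in distribution to $-\kappa E$, where $\PP(E>x)=\exp(-q\ell x^\beta)$.

The null models simulated by XEV have exponential censoring and Weibull, exponential or log-normal susceptibles. Since $\tau=\infty$, they lie outside their theorem and outside Proposition~\ref{p1}. All of them satisfy \eqref{weak}, so the test with $w_n=\log n$ is valid for them. In the log-normal case, $\EE\xi_1^{1+\eta}=\int g^{-\eta}dF=\infty$ for every $\eta>0$. Hence $U$ is not regularly varying with index below one, and no normalization gives $\hat p_n-p$ a nondegenerate limit.

\section{Concluding remarks}

We have characterized the limit laws of $T_n$ and of the Kaplan--Meier cure rate, and found the optimal detection exponent for testing sufficient follow-up. Level is understood pointwise, and this cannot be avoided. Indeed, every continuous alternative is a total variation limit of members of $\mathcal N_0$: replace its failure times beyond $\tau-\eta$ by a small von Mises tail ending before $\tau$, and declare the remaining mass cured.

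We have not treated $T_n$ when $\tau=\infty$ or $A=B$, and the converse statements in Theorem~\ref{t2} exclude vanishing first-order coefficients. We have also run no simulations. The choice of $w_n$ in moderate samples and the extension to covariates remain to be studied.

\section*{Appendix}

We use three published results.
\begin{enumerate}
\item[(R1)] For $t_0\in I$, the KME on $[0,t_0]$ is a function of the empirical subdistribution functions of $(Y,\delta)$ that is continuous in supremum norm at the true ones. Moreover, $\sqrt n(\hat F_n-F)$ converges weakly in that norm to $SZ$, where $Z$ is centred Gaussian with covariance $v(s\wedge t)$ (Gill and Johansen, 1990; van der Vaart and Wellner, 1996, Section~3.9).
\item[(R2)] A nonnegative variable $\xi_1$ with infinite variance is in the domain of attraction of an $a$-stable law if and only if $U$ is regularly varying with index $2-a$. If $a>1$, $nc_n\to\infty$ and $nc_n^2\sim U(nc_n)$, then $(\bar\xi_n-\EE\xi_1)/c_n\to\zeta_a$ in distribution (Feller, 1971, Section~XVII.5).
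\item[(R3)] For independent copies $X_i$ of a nondegenerate variable, $\sum X_i/(\sum X_i^2)^{1/2}\to N(0,1)$ in distribution if and only if $X_1$ has mean zero and is in the domain of attraction of the normal law (Gin\'e, G\"otze and Mason, 1997).
\end{enumerate}
Below, $I_0=I\setminus[0,t_0]$. The phrase ``let $t_0\uparrow\tau$'' means $t_0=\tau$ when $\tau\in I$, so that $F(I_0)\to0$ in all cases. Note that $S\ge q$, that $t_{(n)}\to\tau$, and that $\PP(\delta=1,Y\in ds)=g(s)\,dF(s)$. If $V=\infty$, then $\tau\notin I$ and $n\omega_n^2\to\infty$ almost surely.

Put $y(s)=\PP(Y\ge s)=S(s-)g(s)$, $\Delta=\hat F_n-\tilde F_n$, $L=\tilde F_n-F$ and
\[
e_i=\delta_i\Big\{\Big|\frac{ny(Y_i)}{R(Y_i)}-1\Big|+|L(Y_i-)|\Big\}.
\]

\begin{lemma}\label{l1}
For every Borel set $J\subset I$, $\EE\sum_ie_i^2\ind\{Y_i\in J\}\le12F(J)/q$. Moreover,
\begin{align}
|\Delta(s)-\Delta(s-)|&\le\frac1{qn}\sum_{i:Y_i=s}\xi_i\{e_i+|\Delta(s-)|\},\label{jump}\\
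\sup_t|\Delta(t)|&\le\frac{\exp(\bar\xi_n/q)}{qn}\sum_{i=1}^n\xi_ie_i .\label{gron}
\end{align}
\end{lemma}

\begin{proof}
Condition on $(Y_i,\delta_i)=(s,1)$ and put $\mu=ny(s)$. Then $R(s)-1$ is binomial with parameters $(n-1,y(s))$. Hence $\PP\{R(s)=k\}=k\,\PP(X=k)/\mu$, where $X$ is binomial with parameters $(n,y(s))$. Since $\EE(X+1)^{-1}\le\min(1,1/\mu)$,
\[
\EE\Big(\frac\mu{R(s)}-1\Big)^2\le\frac2\mu\,\EE\frac{(X-\mu)^2}{X+1}
=\frac2\mu\Big\{(\mu+1)^2\,\EE\frac1{X+1}-(\mu+1)\Big\}\le\frac4\mu .
\]
Under the same conditioning, $L(s-)$ has mean $-F(s-)/n$ and variance at most $n^{-1}\int_{[0,s)}dF/g\le1/\{ng(s)\}$. The conditional mean of $e_i^2$ is therefore at most $12/\{nqg(s)\}$. Integrating against $ng\,dF$ over $J$ proves the first claim.

At a failure time $s$, the jumps of $\hat F_n$ and $\tilde F_n$ are $d(s)\{1-\hat F_n(s-)\}/R(s)$ and $d(s)/\{ng(s)\}$. Their ratio minus one equals
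\[
\Big\{\frac{ny(s)}{R(s)}-1\Big\}\frac{1-\hat F_n(s-)}{S(s-)}-\frac{L(s-)+\Delta(s-)}{S(s-)},
\]
which gives \eqref{jump}. Iterating \eqref{jump} over the failure times and using $1+x\le e^x$ gives \eqref{gron}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
By the Cauchy--Schwarz inequality and Lemma~\ref{l1}, $n^{-1}\sum\xi_ie_i\le\omega_n(\sum e_i^2)^{1/2}=O_P(\omega_n)$. With \eqref{gron}, this is the first claim. Splitting the sum at $t_0\in I$ gives
\[
\frac1n\sum_i\xi_ie_i\le\frac{1}{\sqrt n\,g(t_0)}\Big(\sum_ie_i^2\Big)^{1/2}+\omega_n\Big(\sum_{Y_i>t_0}e_i^2\Big)^{1/2}.
\]
If $V=\infty$, the first term is $o_P(\omega_n)$. The last sum has mean at most $12F(I_0)/q$ for every $n$. Letting $t_0\uparrow\tau$ proves $\sup|\Delta|=o_P(\omega_n)$.

The next facts hold whether or not $V$ is finite. Since $\xi_1$ is integrable, $\omega_n^2\le\bar\xi_n\max_i\xi_i/n\to0$ and $\sup_I|L|\to0$ almost surely. Hence $\sup_I|\hat F_n-F|\to0$ and $\hat p_n\to p_I$ in probability. Also $\max_i\delta_i|ny(Y_i)/R(Y_i)-1|\to0$ in probability, by the Glivenko--Cantelli theorem on $[0,t_0]$ and Lemma~\ref{l1} on $I_0$. Finally, $1-d(s)/R(s)=\{1-\hat F_n(s)\}/\{1-\hat F_n(s-)\}$. Substituting these facts into each term of $\hat v_n$ gives, uniformly in $t$,
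\begin{equation}\label{green}
\hat v_n(t)=\frac{1+o_P(1)}n\sum_{i=1}^n\frac{\xi_i^2\ind\{Y_i\le t\}}{S(Y_i)S(Y_i-)} .
\end{equation}
If $V=\infty$, the terms with $Y_i\le t_0$ are negligible relative to $n\omega_n^2$, while $S(s)$ and $S(s-)$ tend to $1-p_I$ as $s\uparrow\tau$. The last claim follows.
\end{proof}

The next lemma allows an error of size $o_P(\omega_n)$ to be ignored on any scale at which there is a limit. It uses the symmetrization argument familiar from the theory of self-normalized sums.

\begin{lemma}\label{l2}
Let $V=\infty$ and let $c_n>0$ be constants. Let $m_n$ depend only on the indicators $\delta_i$ and the censored observations. If $\bar\xi_n=m_n+O_P(c_n)+o_P(\omega_n)$, then $\omega_n=O_P(c_n)$. In particular, $\sqrt n\,c_n\to\infty$.
\end{lemma}

\begin{proof}
Form a second sample, marked by primes, by keeping the indicators and the censored times and redrawing each uncensored time from the law of $Y$ given $\delta=1$. It has the same distribution and the same $m_n$ as the first. Let $\rho_n^2=n^{-2}\sum(\xi_i-\xi_i')^2$. Since $\EE\xi_1\xi_1'=p_I^2/\PP(\delta=1)<\infty$, we have $\rho_n^2=(\omega_n^2+\omega_n'^2)\{1+o_P(1)\}$. Consequently
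\[
\bar\xi_n-\bar\xi_n'=O_P(c_n)+o_P(\rho_n).
\]
Given the values $|\xi_i-\xi_i'|$, the signs of the nonzero differences are independent and symmetric. By the Paley--Zygmund inequality, $|\bar\xi_n-\bar\xi_n'|\ge\rho_n/2$ with conditional probability at least $3/16$. Thus
\[
\tfrac3{16}\,\PP(\rho_n>Mc_n)\le\PP\big(|\bar\xi_n-\bar\xi_n'|>Mc_n/4+\rho_n/4\big).
\]
The upper limit of the right side tends to zero as $M\to\infty$. So $\rho_n$, and hence $\omega_n$, is $O_P(c_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Put $D_j=(\hat F_n-F)(\hat x_j)$ for $j=1,2$, and $D_3=\hat p_n-p_I$. By consistency and the mean value theorem,
\begin{equation}\label{lin}
T_n-b_n=\sum_{j=1}^3\{s_j+o_P(1)\}D_j .
\end{equation}
The paths of $SZ$ are almost surely continuous at $x_1$ and $x_2$. By (R1), $D_j=(\hat F_n-F)(x_j)+o_P(n^{-1/2})=O_P(n^{-1/2})$ for $j=1,2$.

\emph{The case $V<\infty$.} This step is essentially the theorem of Gill (1983) and Ying (1989), and we include it to cover atoms. We have
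\[
D_3-(\hat F_n-F)(t_0)=\{\Delta(t_{(n)})-\Delta(t_0)\}+\Big\{\frac1n\sum_{Y_i>t_0}\xi_i-F(I_0)\Big\}.
\]
The second term is centred, with variance at most $n^{-1}\int_{I_0}dF/g$. By \eqref{jump}, the first is at most
\[
q^{-1}\Big\{\omega_n\Big(\sum_{Y_i>t_0}e_i^2\Big)^{1/2}+\sup|\Delta|\cdot\frac1n\sum_{Y_i>t_0}\xi_i\Big\}
\]
in absolute value. Here $\omega_n$ and $\sup|\Delta|$ are $O_P(n^{-1/2})$, and their cofactors tend to zero in probability as $t_0\uparrow\tau$, uniformly in $n$. By (R1) and Billingsley (1999, Theorem~3.2), $\sqrt n(D_1,D_2,D_3)$ converges to a centred normal vector with covariances $(1-u_i)(1-u_j)v(x_{i\wedge j})$. With \eqref{lin}, this proves the first half of (a).

By \eqref{green}, $\hat\sigma_n\to\sigma_\epsilon$ in probability. If $s_3\ne0$, then $B>0$, and $\sigma_\epsilon^2\ge s_3^2(1-p_I)^2\{v(\tau)-v(x_2)\}>0$ because $Z$ has independent increments. As $U$ tends to $V$ and is therefore slowly varying, (b) and (c) hold in this case.

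\emph{The case $V=\infty$, $s_3\ne0$.} Now $n^{-1/2}=o_P(\omega_n)$, so \eqref{lin} and Theorem~\ref{t1} give
\begin{equation}\label{star}
T_n-b_n=\{s_3+o_P(1)\}(\bar\xi_n-p_I)+o_P(\omega_n).
\end{equation}
If either $(T_n-b_n)/c_n$ or $s_3(\bar\xi_n-p_I)/c_n$ is tight, Lemma~\ref{l2} gives $\omega_n=O_P(c_n)$. The two sequences then differ by $o_P(1)$. The choice $c_n=n^{-1/2}$ is impossible by the same lemma, which completes (a).

Sufficiency in (b) now follows from (R2). Conversely, a nondegenerate limit of $(\bar\xi_n-p_I)/c_n$ is a limit of normed sums of the variables $\xi_i-p_I$ without further centring, so it is strictly stable. Its index $a$ is at least one because $\xi_1$ is integrable. A nondegenerate strictly stable law of index one is a Cauchy law, which attracts no variable that is bounded below. Hence $a>1$, and (R2) gives the regular variation of $U$.

For (c), all terms of $\hat\sigma_n^2$ other than $i=j=3$ are $O_P(1)$ by \eqref{green}. Theorem~\ref{t1} thus gives $\hat\sigma_n^2/(n\omega_n^2)\to s_3^2$. Also $\sum(\xi_i-p_I)^2/\sum\xi_i^2\to1$. By \eqref{star},
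\[
\frac{\sqrt n(T_n-b_n)}{\hat\sigma_n}=\{\operatorname{sign}(s_3)+o_P(1)\}\frac{\sum(\xi_i-p_I)}{\{\sum(\xi_i-p_I)^2\}^{1/2}}+o_P(1),
\]
and (R3) and (R2) prove (c). The assertion about $\hat p_n$ follows from the same argument with $\Phi(u)=u_3$.

\emph{Part (d).} Equation \eqref{shift} is the chain rule. Put $r_n=\tau-t_{(n)}$. We have $\PP(r_n\ge x)=\{1-\PP(Y>\tau-x)\}^n$ and $q(1-F_c)\le\PP(Y>\cdot)\le1-F_c$. So Assumption~3 is equivalent to $\sqrt n\,r_n\to0$ in probability. Under it, $b_n-b_\epsilon=o_P(n^{-1/2})$, which affects none of the arguments above.

Conversely, let $s_3\kappa\ne0$ and let $\sqrt n(T_n-b_\epsilon)$ have a centred normal limit. Since $s_3\ne0$, the equation $z=\Phi(u_1,u_2,u_3)$ has a smooth local solution $u_3=\Psi(u_1,u_2,z)$. Therefore
\[
\hat p_n=\Psi\{F(t_{(n)}-\epsilon),F(t_{(n)}-\epsilon/2),b_\epsilon\}+O_P(n^{-1/2}).
\]
With probability tending to one $\hat p_n<1$, and then $t_{(n)}$ is the largest censored observation. If $V$ were infinite, Theorem~\ref{t1} would make Lemma~\ref{l2} applicable with $c_n=n^{-1/2}$, a contradiction. So $V<\infty$.

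By (a) and \eqref{shift}, $\sqrt n\,r_n$ is now tight. Let $(G,D)$ be any subsequential limit of $\sqrt n(T_n-b_n,r_n)$. Both $G$ and $G-\kappa D$ are centred normal, so $\EE D=0$. Since $D\ge0$, we get $D=0$. Thus $\sqrt n\,r_n\to0$, which is Assumption~3.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p1}]
We have $t_{(n)}\to\tau$ and $\tK\to\tau_0$ in probability, and the same holds in the bootstrap sample. So $\epsilon^*$ tends to $\frac98\tau-\frac14\tau_0$, which lies in $(2(\tau-\tau_0),\tau)$. In all cases, then, $0<x_1<x_2<\tau_0$. As the density is strictly decreasing, $A>B>0$. Hence $T_n\to b_\epsilon>0$ in probability, or $T_n\to\min(b_\epsilon,q)>0$ after truncation.

By (R1) and the Glivenko--Cantelli theorem for both stages of sampling, the bootstrap KME is uniformly consistent on $[0,t_0]$. Its increase after $t_0$ is at most $\sum_j\delta_j^*\ind\{Y_j^*>t_0\}/R^*(Y_j^*)$. Recall that $\EE(1+X)^{-1}\le1/(nz)$ for $X$ binomial with parameters $(n-1,z)$. The conditional mean of this sum is therefore at most $\sum_i\delta_i\ind\{Y_i>t_0\}/R(Y_i)$. By the same inequality, the latter has mean at most $F(I_0)/q$.

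Letting $t_0\uparrow\tau$ shows that the bootstrap KME is uniformly consistent on $I$. Thus $T_n^*-T_n\to0$ in probability. By Markov's inequality the critical value tends to zero in probability, whatever the number of replicates, while $T_n$ has a positive limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
(a) The event $\{\tK\le t_0\}$ has probability at most $(1-\lambda)^n\le e^{-\lambda n}$. Condition on all the censoring times $C_i$, and put $Q(t)=\sum_i(C_i-t)_+$, so that $W_n\le Q(\tK)$. If $Q(t_0)\le w$, then $W_n>w$ forces $\tK\le t_0$. Otherwise there is a $t_w>t_0$ with $Q(t_w)=w$, and $W_n>w$ forces $T_i\notin(t_w,C_i]$ for every individual $i$. This has conditional probability at most $\prod_i\{1-\lambda(C_i-t_w)_+\}\le e^{-\lambda w}$.

(b) Let $\Lambda=-\log S$ and
\[
h(t)=\PP(\delta=1,Y>t)=\int_t^\infty y\,d\Lambda=\EE\{\Lambda(Y)-\Lambda(t)\}_+,\qquad
E_n=\sum_i\{\Lambda(Y_i)-\Lambda(\tK)\}_+ .
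\]
The function $h$ is continuous, positive on $[0,\tau_0)$, and tends to zero at $\tau_0$. Fix $x>0$ and choose $t_n$ with $nh(t_n)=x$. Then $t_n\to\tau_0$ and $\PP(\tK\le t_n)\to e^{-x}$. The sum $\sum_i\{\Lambda(Y_i)-\Lambda(t_n)\}_+$ has mean $x$ and variance at most $x\{\Lambda(\infty)-\Lambda(t_n)\}$, which tends to zero. It follows that
\[
\limsup_n\PP\{nh(\tK)>x\}\le e^{-x},\qquad\liminf_n\PP(E_n>x/2)\ge e^{-x}.
\]
Thus $h(\tK)=O_P(1/n)$ and $1/E_n=O_P(1)$.

By \eqref{vm} and l'H\^opital's rule, $\log f_0/\log\bar F_0\to1$ at $\tau_0$. For each $\vartheta\in(0,1)$ we therefore have $\Lambda'\le\bar F_0^\vartheta/q$ near $\tau_0$, and $\Lambda$ is constant after $\tau_0$. Since $\tK\to\tau_0$, with probability tending to one
\begin{equation}\label{low}
W_n\ge q\,E_n\,\bar F_0(\tK)^{-\vartheta}.
\end{equation}
This proves $W_n\to\infty$ on $\mathcal N$.

On $\mathcal N_m$, $h(t)=\int_t^\infty g\,dF\ge c\,\bar F_0(t)^{1+m}$ near $\tau_0$ for some $c>0$. Hence $\bar F_0(\tK)=O_P(n^{-1/(1+m)})$, and we take $\vartheta$ close to one in \eqref{low}. Under \eqref{weak}, writing $z=\bar F_0(t)$,
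\[
h(t)\ge p\int_{z/2}^z\exp(-r^{-\theta})\,dr\ge\frac{pz}2\exp\{-(z/2)^{-\theta}\}.
\]
Hence $\bar F_0(\tK)=O_P\{(\log n)^{-1/\theta}\}$, and we take $\vartheta>\theta$ in \eqref{low}.

(c) Under Assumption~2, $\bar F_0(t)/g(t)\le\int_{(t,\tau_0]}dF_0/g\to0$, so the model is in $\mathcal N_1$. Now let Assumption~3 hold. If $\tau_0<\tau$, then $g$ is bounded below on $[0,\tau_0]$ and the claim is immediate. If $\tau_0=\tau$, Assumption~3 and monotonicity give $g(\tau-x)\ge x^2/2$ for small $x$. By \eqref{vm}, $f_0$ is decreasing near $\tau$, so $\bar F_0(t)/f_0(t)\le\tau-t$, and $(\bar F_0/f_0)'\to0$. Hence $\bar F_0(t)/f_0(t)=o(\tau-t)$. Integrating the reciprocal shows that $\bar F_0(\tau-x)=O(x^k)$ for every $k$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
(a) If $\gamma<\gamma'<1/(1+m)$, take $w_n=n^{\gamma'}$. By Theorem~\ref{t3}, the type~I error vanishes on $\mathcal N_m$. The type~II error on $\mathcal A(n^{-\gamma})$ is at most $\exp(-n^{\gamma'-\gamma})+\exp(-n^{1-\gamma})$. Theorem~\ref{t3}(c) gives the positive statements for the other two classes.

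For the converse, take $p=1/2$ and $F_0$ as in \eqref{ex}. The density $f(t)=\bar F_0(t)(1-t)^{-2}$ of $F$ decreases from $1$ to $0$. Let $C\le1$ have
\[
g(t)=\{\bar F_0(t)(1-t)^{-3/2}\}^m,\qquad0\le t<1,
\]
so that $C=1$ if $m=0$. The expression in braces also decreases from $1$ to $0$, and $\bar F_0^m\le g\le f^m$. This model belongs to $\mathcal N_m$. It satisfies Assumption~2 when $m=1$, because $f_0/g=2(1-t)^{-1/2}$. It satisfies Assumptions~1--3 when $m=0$.

Put $\lambda_n=n^{-1/(1+m)}$ and define $t_n$ by $f(t_n)=\lambda_n$, so that $t_n\to1$. Keep the censoring, and give $T$ the density $\max(f,\lambda_n)$ on $[0,1]$ and $e^{1-t}/4$ on $(1,\infty)$, taking the added mass from the cured fraction. For large $n$ this model belongs to $\mathcal A(\lambda_n)$, with $t_0=0$, and it even satisfies \eqref{vm}.

Couple the two models by moving only the added mass. An observation changes with probability at most
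\[
\lambda_n\int_{t_n}^1g(t)\,dt\le\lambda_n^{1+m}(1-t_n)=o(1/n).
\]
The laws of the two samples are thus at total variation distance $o(1)$. A test of level $\alpha$ has power at most $\alpha+o(1)$ against these alternatives, which belong to $\mathcal A(n^{-\gamma})$ for every $\gamma\ge1/(1+m)$.

(b) We use a diagonal construction of the kind familiar from the study of discernible hypotheses (Dembo and Peres, 1994). Suppose that $\limsup_n\EE\phi_n>\alpha'$ for every censoring law with $0<\tau<\tau_0$. Take $0<t_k\uparrow\tau_0$, let $\nu_k$ be uniform on $[0,t_k]$, and put $G_1=\nu_1$. Given $G_k$, choose $n_k>n_{k-1}$ such that $\EE\phi_{n_k}>\alpha'$ under the censoring law $G_k$, and set
\[
G_{k+1}=(1-\eta_k)G_k+\eta_k\nu_{k+1},\qquad\eta_k=2^{-k}/n_k .
\]
The laws $G_k$ converge in total variation to a law $G$, which is within $2^{1-k}/n_k$ of $G_k$. Since $\prod_k(1-\eta_k)>0$, $G$ gives positive weight to every $\nu_k$, so its right extreme is $\tau_0$. Under the censoring law $G$ we have $\EE\phi_{n_k}\ge\alpha'-2^{1-k}$ for all $k$. This contradicts the level $\alpha<\alpha'$.
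\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Amico, M. and Van Keilegom, I. (2018). Cure models in survival analysis. \emph{Annu. Rev. Stat. Appl.} 5, 311--342.

Barlow, R. E. and Campo, R. (1975). Total time on test processes and applications to failure data analysis. In \emph{Reliability and Fault Tree Analysis}. SIAM.

Billingsley, P. (1999). \emph{Convergence of Probability Measures}, 2nd ed. Wiley.

Chen, K. and Lo, S.-H. (1997). On the rate of uniform convergence of the product-limit estimator: strong and weak laws. \emph{Ann. Statist.} 25, 1050--1087.

Dembo, A. and Peres, Y. (1994). A topological criterion for hypothesis testing. \emph{Ann. Statist.} 22, 106--117.

Dobler, D. (2016). Bootstrapping the Kaplan--Meier estimator on the whole line. arXiv:1605.05615.

Escobar-Bach, M., Maller, R., Van Keilegom, I. and Zhao, M. (2022). Estimation of the cure rate for distributions in the Gumbel maximum domain of attraction under insufficient follow-up. \emph{Biometrika} 109, 243--256.

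Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley.

Gill, R. D. (1983). Large sample behaviour of the product-limit estimator on the whole line. \emph{Ann. Statist.} 11, 49--58.

Gill, R. D. and Johansen, S. (1990). A survey of product-integration with a view toward application in survival analysis. \emph{Ann. Statist.} 18, 1501--1555.

Gin\'e, E., G\"otze, F. and Mason, D. M. (1997). When is the Student $t$-statistic asymptotically standard normal? \emph{Ann. Probab.} 25, 1514--1531.

Maller, R., Resnick, S. and Shemehsavar, S. (2024). Finite sample and asymptotic distributions of a statistic for sufficient follow-up in cure models. \emph{Canad. J. Statist.} 52. Preprint arXiv:2109.02817.

Maller, R. A. and Zhou, S. (1992). Estimating the proportion of immunes in a censored sample. \emph{Biometrika} 79, 731--739.

Maller, R. A. and Zhou, S. (1994). Testing for sufficient follow-up and outliers in survival data. \emph{J. Amer. Statist. Assoc.} 89, 1499--1506.

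Maller, R. A. and Zhou, X. (1996). \emph{Survival Analysis with Long-Term Survivors}. Wiley.

Satten, G. A. and Datta, S. (2001). The Kaplan--Meier estimator as an inverse-probability-of-censoring weighted average. \emph{Amer. Statist.} 55, 207--210.

Shen, P.-S. (2000). Testing for sufficient follow-up in survival data. \emph{Statist. Probab. Lett.} 49, 313--322.

van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

Xie, P., Escobar-Bach, M. and Van Keilegom, I. (2023). Testing for sufficient follow-up in censored survival data by using extremes. arXiv:2309.00868.

Ying, Z. (1989). A note on the asymptotic properties of the product-limit estimator on the whole line. \emph{Statist. Probab. Lett.} 7, 311--314.

Yuen, T. P. and Musta, E. (2024). Testing for sufficient follow-up in survival data with a cure fraction. arXiv:2403.16832.

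Yuen, T. P., Musta, E. and Van Keilegom, I. (2025). Testing for sufficient follow-up in cure models with categorical covariates. arXiv:2505.13128.

\endgroup
\end{document}
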